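\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainthm}{Theorem 2.4}
\newtheorem*{finiteness}{Finiteness Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{mc}{Monomial Conjecture}
\newtheorem*{oic}{Order Ideal Conjecture}
\newtheorem*{claim}{Claim}

\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ul}[1]{\underline{#1}}

\title{The Monomial Conjecture and order ideals via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dutta proved that three assertions are equivalent: the monomial conjecture, the order ideal conjecture over regular local rings, and the non-vanishing of an edge homomorphism attached to the canonical module. We give a short direct proof of this equivalence in all characteristics. It does not use the canonical element conjecture, big Cohen--Macaulay modules or perfectoid methods. The main step is an explicit map between two Koszul complexes.
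\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the relation between the following two assertions, for which we keep the traditional names.

\begin{mc}[Hochster]
If $x_1,\dots,x_t$ is a system of parameters of a local ring, then $(x_1\cdots x_t)^s\notin(x_1^{s+1},\dots,x_t^{s+1})$ for all $s\ge1$.
\end{mc}

\begin{oic}[Evans and Griffith]
Let $F$ be the minimal free resolution of a finitely generated module $M$ of finite projective dimension over a local ring. For $i>0$, the coordinates of any minimal generator of $\Syz^i(M)\subset F_{i-1}$ generate an ideal of grade at least $i$.
\end{oic}

For an ideal $I$ of height $d$ in a regular local ring $(R,m,k)$ of dimension $n$, the spectral sequence with terms $\Ext_R^i(k,\Ext_R^j(R/I,R))$ has an edge homomorphism
\[
\eta_I:\Ext_R^{n-d}(k,\Ext_R^d(R/I,R))\longrightarrow\Ext_R^n(k,R).
\]
Our purpose is to give a simpler proof of the main theorem of Dutta's paper \cite{D2} (Theorem 2.2 there, where this map is called $\eta_d$).

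\begin{mainthm}
These four assertions are equivalent:
\begin{enumerate}
\item $\eta_I\ne0$ for all ideals $I$ of all regular local rings.
\item $\eta_P\ne0$ for all prime ideals $P$ of all regular local rings.
\item Every regular local ring satisfies the order ideal conjecture.
\item Every local ring satisfies the monomial conjecture.
\end{enumerate}
\end{mainthm}

In \cite{D2} both implications involving (4) rest on substantial earlier theorems. The implication $(3)\Rightarrow(4)$ is the main result of \cite{D1}, proved through almost complete intersections and a length inequality for Tor. For $(4)\Rightarrow(1)$ Dutta invokes Hochster's theorem \cite{H3} that the monomial conjecture implies the canonical element conjecture. The remaining step $(2)\Rightarrow(3)$ goes through complexes of injective modules and a separate theorem on free summands of syzygies.

We need none of these. In 2.1 we compare $\eta_I$ with order ideals directly, one ideal at a time. In 2.2 we show that $\eta_I\ne0$ is a non-membership statement $(*)$ in a Koszul complex, which visibly implies the monomial conjecture. The converse is proved in 2.3, and here lies the main simplification. Hochster has to map a free resolution into a complex of flat ideals in the absolute integral closure, and for this he must prove that complex acyclic. Over a regular ring the resolution of $k$ is an exterior algebra, so a map out of it can simply be written down in degree one. No acyclicity is required, and the target can be an ordinary Koszul complex over a finite extension.

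Besides standard commutative algebra (Koszul complexes, Cohen's structure theorem, local duality), we quote one result. It is the general principle of reduction to characteristic $p$, and it is used only for rings containing $\mathbb Q$.

\begin{finiteness}[Hochster \cite{H2}; see {\cite[Theorem 8.4.1]{BH}}]
Consider finitely many polynomial equations over $\mathbb Z$ in variables $X_1,\dots,X_t$, $U_1,\dots,U_r$. Suppose they have a solution in a local ring containing a field, with the values of the $X_j$ forming a system of parameters. Then they have such a solution in a local ring of prime characteristic.
\end{finiteness}

The proof of the main theorem is complete in Section 2. In Section 3 we also recover Dutta's theorem on free summands \cite[Theorem 2.1]{D2}.

\medskip

We close with some history and attributions. For rings containing a field, the two conjectures were proved by Hochster \cite{H1} and by Evans and Griffith \cite{EG1,EG2}. Andr\'e \cite{An} proved the direct summand conjecture, and the existence of big Cohen--Macaulay algebras, by perfectoid methods; see \cite{AIN} for short deductions of several homological theorems from his work. Thus (1)--(4) are now all known to be true. We neither use nor reprove Andr\'e's theorems: the point is that the equivalence is elementary.

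Several ingredients below are borrowed. The mapping cones in 2.1 and 3.1, and the choice of $\lambda$ in 3.1, are Dutta's \cite{D1,D2}. The homotopy argument in 2.1 is a shortened form of one of his, and he also compares $\eta_I$ with a map into a complete intersection. The duality step in 2.2 extends a criterion of Strooker and St\"uckrad \cite{SS} (see \cite[1.1]{D1}) from the ring to a module. Taking $p$-power roots of parameters, with $p$ as the first parameter, is Hochster's idea \cite{H3}, and the Claim in 2.3 is known (cf.\ \cite[Corollary 2.5]{As}). Condition $(*)$ is an instance of the canonical element property; cf.\ \cite[Section 4]{AIN}. What we have not seen elsewhere is its direct deduction from the monomial conjecture, and the resulting proof of the theorem.

\medskip
\textbf{Notation.} Local rings are noetherian, and the ideals $I$ are proper. We write $N^*=\Hom_R(N,R)$. The Koszul complex of a sequence $\ul w$ in a ring $A$ is $K(\ul w;A)$, and $H^i(\ul w;N)$ is the cohomology of $\Hom_A(K(\ul w;A),N)$. Differentials are denoted by $\partial$, and signs caused by shifting complexes are suppressed.

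\section*{Section 2}

\noindent\textbf{2.1}\enspace
Let $I$ be an ideal of height $d$ in a regular local ring $(R,m,k)$ of dimension $n$, and put $\Omega=\Omega_I=\Ext^d_R(R/I,R)$. Let $G$ and $L$ be the minimal free resolutions of $R/I$ and $\Omega$; thus $G_0=R$. We have $H^j(G^*)=0$ for $j<d$ and $H^d(G^*)=\Omega$. Hence the identity of $\Omega$ lifts to a chain map
\[
\beta:L[-d]\to G^*,\qquad \beta_j:L_j\to G^*_{d-j}.
\]

The spectral sequence defining $\eta_I$ converges to $\Ext^{i+j}_R(k,G^*)$. Its edge map is induced by the inclusion of the lowest cohomology of $G^*$, that is, by $\beta$. The projection $G^*\to G_0^*=R$ identifies $\Ext_R^n(k,G^*)$ with $\Ext^n_R(k,R)$, because the other spectral sequence, with terms $\Ext^i_R(\Tor_j^R(k,R/I),R)$, is concentrated in $i=n$. So $\eta_I$ is obtained by applying $\Ext^n_R(k,-)$ to $L[-d]\to G^*\to R$. On bounded free complexes this functor is $H^0(k\otimes-)$, by self-duality of the Koszul resolution of $k$. As $L$ is minimal, $\eta_I$ becomes $k\otimes\beta_d$. Therefore
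\[
\eta_I\ne0\iff \beta_d:L_d\to R\ \text{ is onto.}
\]

\begin{proposition}
For the ideal $I$, these conditions are equivalent:
\begin{enumerate}
\item[(a)] $\eta_I\ne0$.
\item[(b)] The map $\Tor_i^R(M,R/I)\to\Tor_i^R(M,k)$ is zero for all $i>d$ and all finitely generated $R$-modules $M$.
\end{enumerate}
\end{proposition}

In terms of the minimal free resolution $F$ of $M$, condition (b) reads:
\begin{equation}\tag{b$'$}
\text{if $i>d$, $e\in F_i$ and $\partial e\in IF_{i-1}$, then $e\in mF_i$.}
\end{equation}

\begin{proof}
(a) $\Rightarrow$ (b). Let $e$ be as in (b$'$). It defines a cycle of $F\otimes R/I$. Since $F\otimes G\to F\otimes R/I$ is a surjective quasi-isomorphism, this cycle lifts to a cycle of $F\otimes G=\Hom_R(G^*,F)$. The lift is a chain map $\gamma$ with $\gamma(G_j^*)\subset F_{i-j}$ and $\gamma(1)\equiv e$ modulo $IF_i$.

The composite $\gamma\beta:L\to F$ is a chain map between free resolutions that raises degrees by $i-d>0$, so it is null-homotopic. Both resolutions are minimal, so its image lies in $mF$. Since $\beta_d$ is onto, this image contains $\gamma(1)$. Hence $e\in mF_i$.

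(b) $\Rightarrow$ (a). Let $D$ be the complex $0\to G_0^*\to\dots\to G_{d+1}^*\to0$, with $G^*_{d+1}$ in homological degree $0$. Its only homology modules are $H_1(D)=\Omega$ and $H_0(D)=M$, say. The mapping cone $V$ of $\beta:L\to D$, with $V_j=D_j\oplus L_{j-2}$, is therefore a free resolution of $M$.

The boundary of $1\in G_0^*\subset V_{d+1}$ lies in $IG_1^*$, so $1$ is a cycle of $V\otimes R/I$. By (b) it is a boundary in $V\otimes k$. But $V_{d+2}=L_d$, and the component $L_d\to G_0^*$ of the differential is $\beta_d$. So $k\otimes\beta_d\neq0$.
\end{proof}

\begin{corollary}
The order ideal conjecture holds over $R$ if and only if $\eta_I\neq0$ for all ideals $I$ of $R$, if and only if $\eta_P\ne0$ for all primes $P$ of $R$.
\end{corollary}

\begin{proof}
The minimal generators of $\Syz^i(M)$ are the elements $\partial e$ with $e\in F_i\setminus mF_i$, and grade equals height in $R$. So the conjecture says precisely that (b$'$) holds for all $I$. Moreover, (b$'$) for $I$ follows from (b$'$) for a prime $P\supset I$ of the same height.
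\end{proof}

\medskip
\noindent\textbf{2.2}\enspace
Let $A$ be a local ring, $\ul x=x_1,\dots,x_t$ a system of parameters, and $\ul y=y_1,\dots,y_n$ any sequence in the maximal ideal. The complex $K=K(\ul x,\ul y;A)$ is the exterior algebra on $e_1,\dots,e_{t+n}$, with $\partial e_j=x_j$ for $j\le t$ and $\partial e_{t+i}=y_i$. Put $\varepsilon=e_1\wedge\dots\wedge e_t$, and consider the condition
\begin{equation}\tag{$*$}
(x_1\cdots x_t)^s\,\varepsilon\notin(x_1^{s+1},\dots,x_t^{s+1})K_t+\partial K_{t+1}\quad\text{for all } s\ge1.
\end{equation}
It plainly implies the monomial conjecture for $\ul x$.

\begin{proposition}
Let $R$ and $I$ be as in 2.1, with $R$ complete. Let $\ul x$ be any system of parameters of $A=R/I$, and let $\ul y$ be a regular system of parameters of $R$. Then $\eta_I\ne0$ if and only if $(*)$ holds in $A$.
\end{proposition}

\begin{proof}
Here $t=n-d$. Choose an $R$-sequence $\ul f=f_1,\dots,f_d$ in $I$. The ring $C=R/(\ul f)$ is complete Gorenstein of dimension $t$. We lift $\ul x$ to elements of $R$ that form a system of parameters of $C$, and hence a $C$-sequence. (Once $x_1,\dots,x_{j-1}$ are lifted, none of the finitely many primes of dimension $t-j+1$ over $(\ul f,x_1,\dots,x_{j-1})$ contains $I+(x_j)$. So some element of the coset $x_j+I$ avoids them all \cite[Theorem 124]{K}.)

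On $C$-modules, $\Ext^d_R(-,R)\cong\Hom_C(-,C)$. Thus the surjection $C\to A$ induces the inclusion $\Omega=(0:_CI)\subset C$. The edge map is natural with respect to this surjection, and $\eta_{(\ul f)}$ is bijective because $\Ext_R^j(C,R)=0$ for $j\ne d$. Hence $\eta_I$ is identified with
\[
\Ext^t_R(k,\Omega)\to\Ext^t_R(k,C).
\]

Since $(\ul x)\subset(\ul y)$, a change of basis gives $K(\ul x,\ul y;R)\cong K(\ul 0,\ul y;R)$. So $H^t(\ul x,\ul y;-)$ is the direct sum of $\Ext_R^t(k,-)$ and copies of the functors $\Ext^j_R(k,-)$ with $j<t$, which vanish on $C$. Also, restriction of cocycles
\[
H^t(\ul x,\ul y;C)\to H^t(\ul x;C)=C/(\ul x)C,\qquad [\varphi]\mapsto\varphi(\varepsilon),
\]
is injective. Indeed, drop the $y_i$ one at a time; at each step the kernel is a quotient of $H^{t-1}(\ul x,y_1,\dots,y_{i-1};C)$, which is zero as $\ul x$ is a $C$-sequence. Finally, a $t$-cocycle with values in $\Omega=\Hom_C(A,C)$ is the same thing as a $C$-linear map $N\to C$, where $N$ is the $A$-module $K_t/\partial K_{t+1}$. Together these remarks give
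\begin{equation}\label{crit}
\eta_I\ne0\iff\varphi(\varepsilon)\notin(\ul x)C\ \text{ for some }\varphi\in\Hom_C(N,C).
\end{equation}

Now $H^t_m(N)=\varinjlim_s N/(x_1^{s+1},\dots,x_t^{s+1})N$, the maps being multiplication by $x_1\cdots x_t$. Condition $(*)$ says that $\varepsilon\in N/(\ul x)N$ has non-zero image $[\varepsilon]$ in this limit. As $\ul x$ is a $C$-sequence, $C/(\ul x)C$ embeds in $H^t_m(C)$. So the right side of \eqref{crit} says that $H^t_m(\varphi)[\varepsilon]\ne0$ for some $\varphi$. By local duality \cite[Section 3.5]{BH}, $H^t_m(C)$ is the injective hull of $k$ over $C$, and every $C$-linear map $H_m^t(N)\to H^t_m(C)$ has the form $H_m^t(\varphi)$. Such a $\varphi$ therefore exists exactly when $[\varepsilon]\ne0$.
\end{proof}

\medskip
\noindent\textbf{2.3}\enspace
We now show that the extra elements $\ul y$ in $(*)$ cost nothing.

\begin{proposition}
Assume the monomial conjecture for all local rings. Let $A$ be a local domain and $\ul x$ a system of parameters, with $x_1=p$ if $A$ has mixed characteristic $p$. Then $(*)$ holds for every sequence $\ul y$ in the maximal ideal.
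\end{proposition}

\begin{proof}
Suppose first that the residue field has characteristic $p>0$. Let $A^+$ be the integral closure of $A$ in an algebraic closure of its fraction field. Choose compatible roots $x_j^{1/q}\in A^+$, where $q$ runs over the powers of $p$, and put
\[
J=\bigcup_q\,(x_1^{1/q},\dots,x_t^{1/q})A^+.
\]

\begin{claim}
If $u\in A^+$ and $u^p\in J$, then $u\in J$.
\end{claim}

To see this, write $u^p=\sum a_jx_j^{1/q}$ and put $v=\sum a_j^{1/p}x_j^{1/pq}\in J$. Then $(u-v)^p\in pA^+$. If $p=0$ in $A$, this gives $u=v$. Otherwise $x_1=p$, and $(u-v)/x_1^{1/p}$ lies in $A^+$ because its $p$-th power does. In both cases $u\in J$, as claimed.

Each $y_i$ has a power in $(\ul x)$, so $y_i\in J$ by the Claim. Hence for some $q$ we have, with $z_j=x_j^{1/q}$,
\[
y_i=\sum_j c_{ij}z_j,\qquad c_{ij}\in A^+.
\]
The ring $A[z_j,c_{ij}]$ is a finite extension of $A$. Let $B$ be its localization at a maximal ideal of height $t$. Then $\ul z$ is a system of parameters of $B$.

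Let $b_1,\dots,b_t$ be the basis of $K_1(\ul z;B)$, with $\partial b_j=z_j$. The assignment
\[
e_j\mapsto z_j^{q-1}b_j\quad(j\le t),\qquad e_{t+i}\mapsto\sum_jc_{ij}b_j
\]
commutes with $\partial$, so its exterior powers form a chain map $K\to K(\ul z;B)$. This map kills $\partial K_{t+1}$, since $K_{t+1}(\ul z;B)=0$. It sends $\varepsilon$ to $(z_1\cdots z_t)^{q-1}\in B=K_t(\ul z;B)$. If $(*)$ failed for some $s$, we would therefore get
\[
(z_1\cdots z_t)^{qs+q-1}\in(z_1^{qs+q},\dots,z_t^{qs+q})B,
\]
contrary to the monomial conjecture for $B$.

Now suppose that $A\supset\mathbb Q$ and that $(*)$ fails. Then for some $s,r\ge1$ there are $u_j\in K_t$, $v\in K_{t+1}$ and $a_{ij}\in A$ with
\[
(x_1\cdots x_t)^s\varepsilon=\sum_jx_j^{s+1}u_j+\partial v,\qquad y_i^r=\sum_ja_{ij}x_j.
\]
These are polynomial equations over $\mathbb Z$ in the $x_j$, $y_i$, $a_{ij}$ and the coordinates of the $u_j$ and $v$. By the Finiteness Theorem they have a solution in a local ring of prime characteristic, with $\ul x$ a system of parameters. Factoring out a minimal prime of dimension $t$, we may take that ring to be a domain. The second group of equations puts $\ul y$ in its maximal ideal, and the first says that $(*)$ fails. This contradicts the case already proved.
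\end{proof}

\medskip
\noindent\textbf{2.4}\enspace
The main theorem follows at once.

\begin{theorem*}
These four assertions are equivalent:
\begin{enumerate}
\item $\eta_I\ne0$ for all ideals $I$ of all regular local rings.
\item $\eta_P\ne0$ for all prime ideals $P$ of all regular local rings.
\item Every regular local ring satisfies the order ideal conjecture.
\item Every local ring satisfies the monomial conjecture.
\end{enumerate}
\end{theorem*}

\begin{proof}
Assertions (1), (2) and (3) are equivalent by the Corollary in 2.1.

$(1)\Rightarrow(4)$. A counterexample to the monomial conjecture remains one after completion. By Cohen's theorem a complete local ring has the form $R/I$ with $R$ complete regular. By (1) and Proposition 2.2, every system of parameters of $R/I$ satisfies $(*)$, and hence the monomial conjecture.

$(4)\Rightarrow(3)$. Completion preserves minimal resolutions and heights of ideals, so we may take the regular ring $R$ to be complete. Let $P$ be a prime of $R$. Choose a system of parameters of the domain $R/P$, beginning with $p$ if $R/P$ has mixed characteristic $p$. Then $(*)$ holds by Proposition 2.3, so $\eta_P\ne0$ by Proposition 2.2. The Corollary in 2.1 finishes the proof.
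\end{proof}

\begin{corollary}[{\cite[Theorem 2.3]{D2}}]
If the regular local ring $R$ contains a field, then $\eta_I\ne0$ for every ideal $I$.
\end{corollary}

Indeed, for such $R$ the argument applies the monomial conjecture only to rings $B$ of prime characteristic, where it is a theorem of Hochster \cite{H1}.

\section*{Section 3}

\noindent\textbf{3.1}\enspace
The next result is \cite[Theorem 2.1]{D2}. There it is a step towards the main theorem; here it is a by-product of 2.1.

\begin{theorem*}
For a fixed regular local ring $R$, these assertions are equivalent:
\begin{enumerate}
\item $R$ satisfies the order ideal conjecture.
\item $\Syz^d(\Omega_I)$ has a non-zero free summand whenever $I$ has height $d>0$.
\item $\Syz^d(\Omega_P)$ has a non-zero free summand whenever $P$ is prime of height $d>0$.
\item The map $K_{d+1}(\ul f,\lambda;R)\otimes k\to\Tor_{d+1}^R(R/I,k)$ vanishes whenever $I=(\ul f,\lambda)$ is an almost complete intersection of height $d$ and $\ul f=f_1,\dots,f_d$ is an $R$-sequence.
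\end{enumerate}
\end{theorem*}

\begin{proof}
We use the notation of 2.1. By the Corollary there, the equivalence of (1), (2) and (3) follows from the next claim.

\begin{claim}
$\Syz^d(\Omega_I)$ has a non-zero free summand if and only if $\eta_I\ne0$.
\end{claim}

Such a summand exists exactly when there is a surjection $\theta:L_d\to R$ with $\theta\partial=0$. If $\eta_I\ne0$, take $\theta=\beta_d$. Conversely, let $\theta$ be given. Since $I\Omega=0$, we have $H^j(L^*)=0$ for $j<d$, and $I$ kills the class of $\theta$ in $H^d(L^*)$. Hence $1\mapsto\theta$ extends to a chain map with components $G_j\to L^*_{d-j}$. Its dual is a chain map $\beta':L[-d]\to G^*$ with $\beta'_d=\theta$ onto. The proof of (a) $\Rightarrow$ (b) in 2.1 used nothing more about $\beta$. So (b) holds and $\eta_I\ne0$, which proves the Claim.

$(1)\Rightarrow(4)$. A comparison map $K(\ul f,\lambda;R)\to G$ sends the generator in degree $d+1$ to an element whose boundary is in $IG_d$. By (b$'$) this element lies in $mG_{d+1}$.

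$(4)\Rightarrow(3)$. By prime avoidance, choose an $R$-sequence $\ul f$ in $P$ that generates $PR_P$, and $\lambda\in P$ outside the other associated primes of $(\ul f)$. Write $(\ul f)=P\cap Q$, where $Q$ is the intersection of the other primary components. Then $Q\subset(\ul f):P\subset(\ul f):\lambda\subset Q$. So for $I=(\ul f,\lambda)$ and $K=K(\ul f,\lambda;R)$ we have
\[
\Omega_P\cong Q/(\ul f)\cong\Omega_I\cong H_1(K),\qquad H_j(K)=0\ \text{ for } j>1.
\]
If $I$ is a complete intersection, then $\Omega_I\cong R/I$ has $d$-th syzygy $R$. Otherwise lift $\Omega_I\cong H_1(K)$ to a chain map with components $\psi_j:L_j\to K_{j+1}$. As in 2.1, its cone $V\supset K$ is a free resolution of $R/I$ with $V_{d+2}=L_d$. By (4), the generator of $K_{d+1}=R$ is a boundary in $V\otimes k$, so $\psi_d$ is onto. Since $K_{d+2}=0$ we have $\psi_d\partial=0$, and $\psi_d$ gives the required free summand.
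\end{proof}

\end{document}
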